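\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\CPb}{\overline{\mathbb{CP}}{}^{2}}
\newcommand{\CP}{\mathbb{CP}^{2}}
\newcommand{\CPo}{\mathbb{CP}^{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\fI}{f_{\mathrm{I}}}
\newcommand{\fII}{f_{\mathrm{II}}}
\newcommand{\fIII}{f_{\mathrm{III}}}

\begin{document}

\title[Smaller exotic rational surfaces via pencils]{Smaller exotic rational surfaces \\ via pencils of genus $4$, $5$ and $6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $p=2,3,4$ we construct a symplectic Lefschetz pencil of genus $8-p$ whose total space is homeomorphic but not diffeomorphic to $\CP\#p\,\CPb$. A blow-up gives a genus-$4$ pencil for $p=5$. The pencils of specified genus published so far on exotic rational surfaces have $p\geq 6$. Ours are assembled from three explicit meromorphic functions on an elliptic ruled surface, by gluing pencils along a common component of their fibers.
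\end{abstract}

\maketitle

\section{Introduction}

Symplectic sums and Luttinger surgeries have produced symplectic $4$-manifolds homeomorphic but not diffeomorphic to $\CP\#p\,\CPb$ for small $p$. The case $p=5$ is due to Akhmedov \cite{Akh08}, the case $p=3$ to Akhmedov--Park \cite{AP08} and Baldridge--Kirk \cite{BK08}, and the case $p=2$ to Akhmedov--Park \cite{AP10}. (For recent work on $p=1$, which we do not address, see \cite{Wue,Bay26}.) Donaldson's theorem \cite{Don} puts Lefschetz pencils on all of these manifolds, but it gives no effective bound on their genus.

The first concrete pencils on exotic rational surfaces were found by Baykur. They have genus $3$, with $p=7,8,9$ in \cite{Bay15} and $p=6$ added in the published version \cite{Bay22}. We know of no published pencil of specified genus with $p\leq 5$. The smaller exotic manifolds of \cite{BKo} ($p=4$) and \cite{BKS} ($p=5$) are derived from Lefschetz fibrations, but are not presented as pencils. Baykur and Hamada have announced genus-$5$ pencils on exotic rational surfaces, in work listed as in preparation in \cite{Ham}. As we recall it, that announcement reaches $p=4$; we have not seen a written account.

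In this article we go down to $p=2$.

\begin{theorem}\label{main}
For each $p=2,3,4$ there is a relatively minimal symplectic Lefschetz pencil $(X_p,f_p)$ of genus $g=8-p$, with $g-2$ base points and $4g+5$ critical points, whose total space is homeomorphic but not diffeomorphic to $\CP\#p\,\CPb$.
\end{theorem}

\noindent Thus there is a genus-$6$ pencil on an exotic $\CP\#2\,\CPb$, a genus-$5$ pencil on an exotic $\CP\#3\,\CPb$, and a genus-$4$ pencil on an exotic $\CP\#4\,\CPb$. Blowing up a base point of the last one covers the remaining value of $p$.

\begin{corollary}\label{cor}
There is a symplectic genus-$4$ Lefschetz pencil with one base point and $21$ critical points on an exotic $\CP\#5\,\CPb$.
\end{corollary}

\noindent Unlike Baykur's, our pencils are not known to have the least possible genus; see Remark~\ref{least}.

The construction rests on a geometric form of the \emph{breeding} technique of \cite{Bay15}, which has since been used in \cite{HH,BH,Hua}. Suppose two pencils each have a fiber containing a copy of a surface $C$, and that the nodes of either fiber on $C$ match the base points of the other on $C$. Then the sum of the two manifolds along $C$ carries a pencil (Lemma~\ref{sum}). Since the total space is known to be a sum, its fundamental group can be studied piece by piece, with no list of vanishing cycles. We first apply the lemma along tori, in such a way that a genus-$2$ surface appears as a component of a fiber, and then apply it along that surface. The resulting fundamental group turns out to be both solvable and perfect.

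Several ingredients come from earlier work. Two of our three building blocks are pencils of the types discovered by Matsumoto \cite{Mat} and Xiao \cite{Xiao}. The final sums along a genus-$2$ surface are modeled on those of \cite{BKo} for $p=4$, of \cite{AP08,BK08} for $p=3$, and of \cite{AP10} for $p=2$. From \cite{AP10} we take, in particular, the idea of blowing up one of the two intersection points of a doubly covering torus with a transverse surface and smoothing the other. Multisections of flat sphere bundles are also used in \cite{Akh26}. Exoticness is detected by a criterion from \cite{Bay15}. We do not claim that the manifolds $X_p$ are new; the contribution is the pencils.

\section{Preliminaries}

We fix conventions and recall the facts we need. A general reference is \cite{GS}.

\subsection{Lefschetz pencils}\label{pencils}

A \emph{Lefschetz pencil} on a closed oriented $4$-manifold $X$ is a map $f$ to $\CPo$, defined away from a non-empty finite set of base points. In oriented complex coordinates it has the form $z_1/z_2$ at each base point and $z_1z_2$ at each critical point. Fibers are taken to include the base points. We allow several critical points on one fiber, since a small perturbation separates them. A pencil of genus $g$ with $m$ base points and $\ell$ critical points has
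\begin{equation}\label{euler}
\eu(X)=4-4g+\ell-m .
\end{equation}
The pencil is \emph{relatively minimal} if no vanishing cycle bounds a disk in the closed fiber. By Gompf's theorem, $X$ has a symplectic form for which the fibers are symplectic \cite[Section 10.2]{GS}. Blowing up a base point gives a pencil with one base point fewer, provided that one remains.

We use two standard local perturbations. An isolated critical point of a holomorphic function is split into nondegenerate ones by adding a small generic linear function, cut off outside a small ball. Adding a small cut-off constant near a node moves that node to a nearby fiber, and smooths the original fiber there.

\subsection{Sums along surfaces}

We write $\nu C$ for an open tubular neighborhood of an embedded surface $C\subset X$. The group $\pi_1(X)$ is the quotient of $\pi_1(X\setminus\nu C)$ by the normal closure of a meridian. The meridian is trivial if some embedded sphere meets $C$ transversally in a single point. A \emph{push-off} of a subset of $C$ is a section of the circle bundle $\partial\nu C$ over it.

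Let $C_i\subset X_i$ be surfaces of genus $h$ with opposite self-intersection numbers. Their \emph{sum} \cite{Gom} is $(X_1\setminus\nu C_1)\cup_\Phi(X_2\setminus\nu C_2)$, where the bundle map $\Phi$ covers an orientation-preserving diffeomorphism $C_1\to C_2$ and reverses the circle fibers. It has Euler characteristic $\eu(X_1)+\eu(X_2)+4h-4$ and signature $\sigma(X_1)+\sigma(X_2)$.

\subsection{Pencils on rational surfaces}

The following is proved in \cite[Section 3.3]{Bay15}.

\begin{lemma}[Baykur]\label{criterion}
If $p\leq 9$, then every Lefschetz pencil of genus $g\geq2$ on $\CP\#p\,\CPb$ has at least $2g-2$ base points.
\end{lemma}

\section{Breeding pencils along a component of a fiber}

\subsection{Sums of pencils}

A \emph{split fiber of type $(n,r)$} is a fiber $C\cup D$, where $C$ and $D$ are smooth closed connected surfaces, the critical points on the fiber are the $n$ points of $C\cap D$, and exactly $r$ base points lie on $C$. We allow $D=\emptyset$. The $n$ nodes and the $r$ base points are the \emph{marked points} of $C$. We reparametrize $\CPo$ freely, so that the split fiber in use lies over $0$.

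\begin{lemma}\label{sum}
Let $(X_1,f_1)$ and $(X_2,f_2)$ be pencils with split fibers $f_i^{-1}(0)=C_i\cup D_i$ of types $(n,r)$ and $(r,n)$, and suppose that some base point lies off $C_1\sqcup C_2$. Let $\phi\colon C_1\to C_2$ be an orientation-preserving diffeomorphism taking nodes to base points and base points to nodes. Then there is a bundle map $\Phi$ covering $\phi$ for which the sum carries a Lefschetz pencil $f$ with the following properties.
\begin{enumerate}
\item[(a)] The base points and critical points of $f$ are those of $f_1$ and $f_2$ that do not lie on $C_1$ or $C_2$.
\item[(b)] The fiber $f^{-1}(\infty)$ consists of $f_1^{-1}(\infty)$ and $D_2$, joined by $r$ tubes which connect the base points on $C_1$ to the corresponding nodes on $C_2$. Symmetrically, $f^{-1}(0)$ consists of $f_2^{-1}(\infty)$ and $D_1$, joined by $n$ tubes.
\item[(c)] If $f_1$ and $f_2$ are relatively minimal, so is $f$.
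\item[(d)] Suppose $\phi$ is changed by pushing one marked point of $C_1$ around a loop $\gamma$. Then the $\Phi$-image of a push-off of a loop $\lambda\subset C_1$ changes in homology by $\pm(\gamma\cdot\lambda)$ times the meridian.
\end{enumerate}
\end{lemma}

\begin{proof}
Near a marked point choose coordinates $(x,w)$ with $C_i=\{w=0\}$, in which $f_i=w/x$ at a base point and $f_i=wx$ at a node. Along the rest of $C_i$ the map $f_i$ is a submersion, and serves as a normal coordinate. We can therefore identify a neighborhood of $C_i$ with a disk bundle in a complex line bundle $N_i$ in such a way that
\[ f_i(w_i)=w_i/s_i(x) \qquad\text{for } w_i\in (N_i)_x . \]
Here $s_i$ is a section of $N_i$ with simple zeros at the base points, simple poles at the nodes, and no other zeros or poles.

After an isotopy fixing the marked points, $\phi$ matches the coordinates $x$ near them. Then $s_1\otimes\phi^*s_2$ extends to a nowhere zero section of $N_1\otimes\phi^*N_2$. For small $\epsilon>0$, remove smaller disk bundles and glue the remaining annulus bundles by the usual rule (cf.\ \cite{IP})
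\[ w_1\otimes w_2=\epsilon\, s_1\otimes \phi^*s_2 . \]
This is a sum along $C_1$ and $C_2$, and it defines $\Phi$. On the overlap $f_1f_2=\epsilon$. So we may set $f=f_1$ on the first piece and $f=\epsilon/f_2$ on the second. This map is a submersion on the overlap, and (a) and (b) follow.

For (c), let $C^\circ$ and $D_i^\circ$ be obtained from $C_1\cong C_2$ and $D_i$ by removing disks around all nodes and base points. A regular fiber of $f$ over $|f|=\sqrt\epsilon$, with disks around its base points removed, is $D_1^\circ\cup C^\circ\cup D_2^\circ$. Its subsurface $\Sigma_i=C^\circ\cup D_i^\circ$ is the fiber of $f_i$ with such disks removed. Each vanishing cycle $c$ of $f$ is a vanishing cycle of some $f_i$, lying in $\Sigma_i$. Suppose $c$ bounds a disk $\Delta$ in the closed fiber of $f$. The component of $\Delta\cap\Sigma_i$ containing $c$ is planar, and its other boundary circles belong to $\partial\Sigma_i$. Capping them off shows that $c$ bounds a disk in the closed fiber of $f_i$.

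For (d), note that $\Phi$ takes the push-off of $\lambda$ by $s_1$ to the push-off of $\phi(\lambda)$ by $s_2$. The old and new curves $\phi(\lambda)$ are related by a homotopy which crosses one marked point algebraically $\pm\gamma\cdot\lambda$ times. Since $s_2$ has winding number $\pm1$ there, the claim follows.
\end{proof}

\begin{remark}\label{words}
In terms of monodromy, this operation is breeding. Let $\tau_i$ be the multi-twist along the vanishing cycles of the nodes on $C_i$, and $\delta_i$ the boundary multi-twist at the base points on $D_i$. Let $U_i$ be the positive word given by the other critical points of $f_i$. On $D_1^\circ\cup C^\circ\cup D_2^\circ$ the two pencils give the relations $U_1\tau_1=\tau_2\delta_1$ and $U_2\tau_2=\tau_1\delta_2$. The factorization of $f$ is $U_1U_2=\delta_1\delta_2$.
\end{remark}

\subsection{Three pencils on an elliptic ruled surface}

Fix $0<k<1$ and put $\kappa=\sqrt k$. Let $\operatorname{sn}$ be the Jacobi elliptic function of modulus $k$, with quarter periods $K$ and $iK'$. Put $a=2K$, $b=iK'$, $\Lambda=\Z a\oplus\Z b$ and $E=\C/\Lambda$. The function $h=\kappa\operatorname{sn}$ is odd, has degree $2$ on $\C/2\Lambda$, and satisfies \cite[Chapter XXII]{WW}
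\[ h(u+a)=-h(u),\qquad h(u+b)=1/h(u),\qquad h(u)=\kappa\Bigl(u-\frac{1+k^2}{6}u^3+\cdots\Bigr). \]
Consider the pairs of values $\{0,\infty\}$, $\{\pm1\}$ and $\{\pm i\}$. The preimage of each pair in $\C/2\Lambda$ has four points counted with multiplicity, and is invariant under the free action of $\Lambda/2\Lambda$. So each pair is attained over exactly one point of $E$, without ramification. These three points of $E$ are distinct.

Let $Y=(\C\times\CPo)/\Lambda$, where
\[ a\cdot(u,z)=(u+a,-z),\qquad b\cdot(u,z)=(u+b,1/z). \]
This is a ruled surface over $E$, with $\eu(Y)=\sigma(Y)=0$ and $\pi_1(Y)=\Lambda$. It contains the following curves.
\begin{itemize}
\item The disjoint bisections $B=\{z=0,\infty\}$ and $B'=\{z=\pm1\}$. They are tori of square zero, with $\pi_1(B)=\langle a,2b\rangle$ and $\pi_1(B')=\langle 2a,b\rangle$.
\item The ruling fibers $R=\{h=0,\infty\}$, which lies over $u=0$, and $R'=\{h=\pm1\}$.
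\item The sections $T=\{z=-h\}$ and $T'=\{z=1/h\}$.
\end{itemize}
Let $V$ be the blow-up of $Y$ at the point $q=(0,-1)$ of $B'\cap R$, with exceptional sphere $S$. The proper transforms of $B'$ and $R$ meet only at $o=(0,1)$. Smoothing this intersection gives a torus $D\subset V$.

Put $\psi=h-1/h$. The following functions are $\Lambda$-invariant, and so are meromorphic on $Y$:
\begin{gather*}
\fI=\Bigl(z-\frac1z\Bigr)\psi,\qquad\qquad \fII=\frac{z(z+h)}{(hz-1)(z^2-1)},\\
\fIII=\kappa\fI+\frac{(z^2+1)\,h'/h-2\kappa z\psi}{z^2-1}.
\end{gather*}

\begin{lemma}\label{blocks}
After local perturbations as in Section~\ref{pencils}, these functions give the following relatively minimal Lefschetz pencils.
\begin{enumerate}
\item[(i)] $\fI$ is a genus-$2$ pencil on $Y$ with $8$ critical points. Its four base points are $B\cap R'$ and $B'\cap R$. It has split fibers $B\cup R$ and $B'\cup R'$, both of type $(2,2)$.
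\item[(ii)] $\fII$ is a genus-$2$ pencil on $Y$ with $7$ critical points. Its three base points are $B\cap T'$, $B'\cap T$ and $T\cap T'$. It has split fibers $B\cup T$ and $B'\cup T'$, both of type $(1,1)$.
\item[(iii)] $\fIII$ is a genus-$3$ pencil on $V$ with $13$ critical points and four base points. It has the split fiber $B\cup D$, of type $(2,2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Base points.} The divisor of $\fI$ is $B'+R'-B-R$, and that of $\fII$ is $B+T-B'-T'$. By the properties of $h$, any two of the curves in either divisor meet transversally, and no three share a point. This gives the stated base points and split fibers, with the required local models.

The poles of $\fIII$ are at most simple and lie on $B+B'+R$. Near $R$ write $\fIII=N/\bigl(uz(z^2-1)\bigr)$, where
\[ N=\kappa(z^2-1)^2\,u\psi+z\bigl((z^2+1)\,uh'/h-2\kappa z\,u\psi\bigr). \]
The function $N$ is even in $u$, and the expansion of $h$ gives
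\[ N(0,z)=-(z+1)^2(z^2-3z+1),\qquad N(u,-1)=(1-k)^2u^2+O(u^4). \]
Also $z\fIII=-\kappa\psi$ along $z=0$. So the polar divisor is exactly $B+B'+R$, and the zero divisor $F_0$ has a double point at $q$ with tangent cone $(1-k)^2u^2=5(z+1)^2$. Since $F_0\cdot B'=2$, the curve $F_0$ meets $B'$ only at $q$. Away from $q$, it meets $R$ transversally at the two roots of $z^2-3z+1$, and it meets $B$ transversally at $B\cap R'$.

The tangent cone of the polar divisor at $q$ is $u(z+1)=0$, which shares no line with that of $F_0$. Hence on $V$ we get a pencil with four transverse base points. Its polar fiber is the union of $B$ and the proper transforms of $B'$ and $R$. Moving the node $o$ to a nearby fiber turns the polar fiber into $B\cup D$.

\emph{Critical points.} We check that each of the three holomorphic pencils has only finitely many. Otherwise some fiber has a multiple component $A$. This is not the polar fiber, which is reduced. As fibers are smooth at the base points, $A$ misses the base points, and so is disjoint from the polar fiber. For $\fI$ and $\fII$ this is impossible, because the components of the polar fiber span $H_2(Y;\mathbb Q)$.

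For $\fIII$ we have $A\neq S$, so $A$ projects to a curve $\bar A\subset Y$ disjoint from $B$. The curves $B$ and $B'$ are numerically equivalent, so $\bar A$ is disjoint from $B'$, and in particular misses $q$. It is then disjoint from $R$ too, which is again impossible.

We can therefore perturb to Lefschetz pencils without changing the named fibers. The genera are read off from those fibers, and \eqref{euler} gives the numbers of critical points.

\emph{Relative minimality.} Blow up all base points. An inessential vanishing cycle would give a sphere of square $-1$ with zero intersection number with the fiber class $F$. A sphere has degree zero over $E$, so its class is $jR\pm e$ for an integer $j$ and an exceptional class $e$. In the three cases $(F\cdot R,F\cdot e)$ equals $(2,1)$, $(3,1)$, and $(4,1)$ or $(4,2)$. So $F\cdot(jR\pm e)\neq0$.
\end{proof}

\subsection{Gluing along a bisection}\label{twisted}

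Write $z=e^{2\pi iw}$. The group $H=\pi_1(Y\setminus\nu B)$ is then the group of deck transformations generated by
\[ \alpha(u,w)=(u+a,w+\tfrac12),\qquad \beta(u,w)=(u+b,-w),\qquad \eta(u,w)=(u,w+1). \]
Here $\eta$ is the meridian of $B$, the quotient $H/\langle\eta\rangle$ is $\Lambda$, and
\[ \alpha\eta=\eta\alpha,\qquad \beta\eta\beta^{-1}=\eta^{-1},\qquad \beta\alpha\beta^{-1}=\alpha\eta^{-1}. \]
The subgroup $\pi_1(\partial\nu B)=\langle\alpha,\beta^2,\eta\rangle\cong\Z^3$ has index two. Any element $\beta'=\beta\eta^j$ lying over $b$ satisfies
\begin{equation}\label{overb}
\beta'^2=\beta^2,\qquad \beta'\alpha\beta'^{-1}\alpha^{-1}=\eta^{-1}.
\end{equation}
In particular $\eta$ is null-homologous in $Y\setminus\nu B$.

A path in $B$ joining the two points of $B$ on a ruling fiber projects to a loop in $E$. We call the homology class of this loop the \emph{class} of the path. It lies in $b+\langle a,2b\rangle$, and determines the path up to homotopy.

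Suppose such a pair of points is chosen on each of two copies of $B$. A diffeomorphism $\phi$ between the copies, taking the first pair to the second, is \emph{twisted} if
\begin{equation}\label{shear}
\phi_*(a)=a,\qquad \phi_*(2b)=a+2b,
\end{equation}
and $\phi$ takes a path of class $b$ joining the first pair to a path of class $b$ joining the second. Twisted maps exist, with any prescribed matching of further marked points. To get one, start from the linear map \eqref{shear}, move the marked points into place by an isotopy, and push one endpoint of the path around a loop to correct its class.

The substitution $z\mapsto(z-1)/(z+1)$ shows that everything in this subsection also applies to $B'$, with $a$ and $b$ exchanged.

\section{Exotic symplectic rational surfaces via pencils}

Each $X_p$ will be a sum of two manifolds $Z_p$ and $W_p$ along a genus-$2$ surface. In the constructions of $Z_p$ and $W_p$, subscripts $1,2,3$ on curves and group elements indicate the summand they belong to. The symbol $\#$ between surfaces denotes the tubing of Lemma~\ref{sum}(b).

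\subsection{Breeding the pencils $(X_p,f_p)$}\label{construction}

\emph{The pencils on $Z_p$.} Take three copies $Y_1,Y_2,Y_3$ of $(Y,\fI)$. Apply Lemma~\ref{sum} to the fibers $B_1\cup R_1$ and $B_2\cup R_2$, using a twisted map $B_1\to B_2$ which takes $B_1\cap R_1'$ to $B_2\cap R_2$. The result is a genus-$3$ pencil with fibers
\[ B_1'\cup(R_1'\#R_2)\qquad\text{and}\qquad B_2'\cup(R_2'\#R_1). \]
The second is split of type $(2,2)$, and its base points on $B_2'$ are $B_2'\cap R_2$. Apply the lemma again, to this fiber and $B_3'\cup R_3'$. Use a twisted map $B_3'\to B_2'$ which takes $B_3'\cap R_3'$ to $B_2'\cap R_2$.

We obtain a genus-$4$ pencil on a manifold $Z$ with $\eu(Z)=\sigma(Z)=0$. It has $4$ base points and $16$ critical points, and it has the fiber
\[ G\cup B_1',\qquad\text{where}\quad G=R_1'\#R_2\#R_3' . \]
The surface $G$ has genus $2$. It is the union of the four-holed sphere
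\[ P=R_2\setminus\nu(B_2\cup B_2') \]
and two annuli. The fiber $G\cup B_1'$ is split of type $(2,2)$, and its two base points on $G$ lie on $R_3'$. Let $Z_p$ be obtained by blowing up $p-2$ of these two points. We keep the name $G$ for the proper transform. The split fiber now has type $(2,4-p)$.

\smallskip
\emph{The pencils on $W_p$.} We next build a pencil on a manifold $W_p$ with a split fiber of type $(4-p,2)$, whose first component $G_W$ has genus $2$. We also choose two disjoint curves $c_1,c_2\subset G_W$ whose complement $P_W$ is a four-holed sphere.

For $p=4$, let $W_4$ be $(Y,\fII)$ blown up at one base point. Let $G_W$ be a regular fiber near $B\cup T$. Let $c_1$ be a curve of class $a$ on $B$, and $c_2$ a curve of class $b$ on $T$.

For $p=3$, sum two copies of $(Y,\fII)$ along the fibers $B_i\cup T_i$, by a map $B_1\to B_2$ satisfying \eqref{shear}. This gives a genus-$3$ pencil with the fiber $G_W\cup B_1'$, where $G_W=T_1'\#T_2$. The fiber has one node, three base points on $G_W$, and one on $B_1'$. Blow up one of the base points on $G_W$ to get $W_3$. Let $c_1\subset T_1'$ and $c_2\subset T_2$ be curves of class $b$.

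For $p=2$, sum $(Y,\fI)$ and $(V,\fIII)$, indexed by $1$ and $2$, along the fibers $B_1\cup R_1$ and $B_2\cup D$. Use a twisted map $\phi$ which takes $B_1\cap R_1'$ to $B_2\cap D=B_2\cap R_2$. By \eqref{shear} we have $\Phi_*(\beta_1^2)=\alpha_2\beta_2^2\eta_2^j$ for some $j$. Pushing a point of $B_1\cap R_1$ around a loop of class $\pm a$ keeps $\phi$ twisted, and changes $j$ by $\pm1$ by Lemma~\ref{sum}(d). So we can arrange that
\begin{equation}\label{framing}
\Phi_*(\beta_1^2)=\alpha_2\beta_2^2 .
\end{equation}
The sum $W_2$ has a genus-$4$ pencil with the fiber $G_W\cup B_1'$, where $G_W=R_1'\#D$. Two base points lie on each component. The surface $G_W$ consists of the tori $B_2'$ and $R_1'\#R_2$, joined by a neck at $o$. Let $c_1$ be a curve of class $b$ on $B_2'$. Let $c_2$ be a curve on $R_1'\#R_2$ running once through each tube.

In all three cases $\eu(W_p)=1$ and $\sigma(W_p)=-1$.

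\smallskip
\emph{The pencils on $X_p$.} Choose an orientation-preserving diffeomorphism $G\to G_W$ taking $P$ to $P_W$, up to isotopy, and exchanging nodes and base points. Lemma~\ref{sum} gives a relatively minimal pencil $(X_p,f_p)$ on the sum of $Z_p$ and $W_p$. Parts (a) and (b) of that lemma give the following numbers.
\[
\begin{array}{c|ccc|ccc|ccc}
 & \multicolumn{3}{c|}{Z_p} & \multicolumn{3}{c|}{W_p} & \multicolumn{3}{c}{X_p}\\
p & g&m&\ell & g&m&\ell & g&m&\ell\\ \hline
4 & 4&2&16 & 2&2&7 & 4&2&21\\
3 & 4&3&16 & 3&3&12 & 5&3&25\\
2 & 4&4&16 & 4&4&17 & 6&4&29
\end{array}
\]

\subsection{Homeomorphism type of the pencils $(X_p,f_p)$}

We treat the two sides of the sum separately. Put $Y_2^\circ=Y_2\setminus\nu(B_2\cup B_2'\cup R_2)$, a subset of $Z_p\setminus\nu G$. It is a bundle over a punctured torus. Its fiber over a boundary point is a push-off of $P$, and we base fundamental groups on this push-off.

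\begin{lemma}\label{Zside}
For $p=2,3,4$ the following hold.
\begin{enumerate}
\item[(a)] $\pi_1(Z_p\setminus\nu G)$ is generated by the images of $\pi_1(Y_2^\circ)$ and $\pi_1(\partial\nu G)$.
\item[(b)] $\pi_1(Z_p)$ is normally generated by the image of $\pi_1(G)$.
\item[(c)] Every loop in $P$ is null-homologous in $Z_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
The blow-ups do not change $\pi_1(Z)$, and $\pi_1(Z\setminus G)\to\pi_1(Z_p\setminus G)$ is onto. So it is enough to treat $Z$, using loops in $G$ that avoid the base points.

Let $x=\lambda_1\lambda_2^{-1}$ be a loop in $G$, where $\lambda_1$ crosses the annulus $R_1'\setminus\nu B_1$ and $\lambda_2$ is an arc in $P$ with the same endpoints. Let $\rho$ be a path in $\partial\nu B_1=\partial\nu B_2$ with these endpoints. Since the gluing is twisted, we may orient the arcs and choose $\rho$ so that it lies over a path of class $b$ in both $B_1$ and $B_2$. Then
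\begin{equation}\label{loop}
x=(\lambda_1\rho^{-1})\,(\rho\lambda_2^{-1}).
\end{equation}
The first factor is a loop in $Y_1$ lying over $-b$, and the second is a loop in $Y_2$ lying over $b$. There is a similar loop $y$ through $R_3'$, with $a$ in place of $b$.

(a) The complement $Z\setminus\nu G$ is the union of $Y_2^\circ$ with
\[ Y_1^\circ=Y_1\setminus\nu(B_1\cup R_1')\qquad\text{and}\qquad Y_3^\circ=Y_3\setminus\nu(B_3'\cup R_3'). \]
The piece $Y_1^\circ$ is an annulus bundle over a punctured torus, and it meets $Y_2^\circ$ in the associated bundle of boundary circles. This intersection is connected. Its fundamental group maps onto the index-two subgroup of $\pi_1(Y_1^\circ)$ of elements lying over $\langle a,2b\rangle$.

Decompose a push-off of $x$ as in \eqref{loop}. The first factor represents the other coset of this subgroup, and the second factor lies in $\pi_1(Y_2^\circ)$. So the image of $\pi_1(Y_1^\circ)$ is contained in the subgroup generated by $\pi_1(Y_2^\circ)$ and the push-off of $x$. The same argument applies to $Y_3^\circ$ and $y$.

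(b) The boundary circles of $P$ are meridians of the gluing tori. Killing them in $\pi_1(Z)$ leaves the amalgam $\Lambda_1*_{\pi_1(B)}\Lambda_2*_{\pi_1(B')}\Lambda_3$, which we write multiplicatively. By \eqref{shear} it has the relations
\[ b_1^2=a_2b_2^2,\qquad a_3^2=a_2^2b_2 . \]
By \eqref{loop}, killing $x$ and $y$ imposes $b_1=b_2$ and $a_3=a_2$. Hence $a_2=b_2=1$, and $\Lambda_2$ dies. The group $\Lambda_1$ is generated by $\pi_1(B)$ and $b_1$, so it dies too, and likewise $\Lambda_3$.

(c) The boundary circles of $P$ generate $H_1(P)$. By \eqref{overb}, each is null-homologous in $Y_1\setminus\nu B_1$ or in $Y_3\setminus\nu B_3'$.
\end{proof}

\begin{lemma}\label{Wside}
For $p=2,3,4$ the group $\pi_1(W_p\setminus\nu G_W)$ is solvable, and the meridian $\mu$ of $G_W$ is null-homologous in $W_p\setminus\nu G_W$. The fundamental group of any push-off of $P_W$ maps onto $\pi_1(W_p\setminus\nu G_W)$.
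\end{lemma}

\begin{proof}
\emph{The case $p=4$.} The exceptional sphere meets $G_W$ once. So $\mu=1$, and the group is $\pi_1(W_4)=\Lambda$. Parallel copies of $c_1$ and $c_2$ in $P_W$ represent $a$ and $b$.

\smallskip
\emph{The case $p=3$.} Again $\mu=1$, so the group is
\begin{equation}\label{amalgam}
\pi_1(W_3)=H_1*_{\Z^3}H_2 ,
\end{equation}
where $H_1,H_2$ denote two copies of $H$. The subgroup $\Z^3$ has index two in both. It is therefore normal with infinite dihedral quotient, and the amalgam is solvable.

The surface $P_W$ contains the tube between $T_1'$ and $T_2$. So the image of $\pi_1(P_W)$ contains $\eta$, together with elements of $H_1$ and $H_2$ lying over $b$. Modulo the normal subgroup $\langle\eta\rangle$, these elements are $b_1$ and $b_2$. They generate, because $a_1=a_2=b_1^2b_2^{-2}$ by \eqref{shear}.

\smallskip
\emph{The case $p=2$.} The group $\pi_1(W_2)$ is also an amalgam of the form \eqref{amalgam}, and so is solvable. We proceed in four steps.

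\emph{Step 1: $\pi_1(P_W)\to\pi_1(W_2)$ is onto.} Base loops at the neck $o$, and let $J$ be the image. A parallel copy of $c_1$ gives an element $\beta_2'\in J\cap H_2$ lying over $b$. As in \eqref{loop}, a suitably oriented parallel copy of $c_2$ is the product of an element of $H_1$ over $-b$ and an element of $H_2$ over $b$. The latter differs from $\beta_2'$ by a power of $\eta$. So $J$ also contains an element $\beta_1'\in H_1$ over $b$.

By \eqref{overb} and \eqref{framing}, $J$ contains $\beta_1'^2\beta_2'^{-2}=\alpha_2$. By \eqref{overb} again, it contains $\eta$. Hence $J$ contains $H_2$, and then also $H_1=\langle\Z^3,\beta_1'\rangle$.

\emph{Step 2: $\langle\mu\rangle$ is normal in $\pi_1(W_2\setminus\nu G_W)$.} The space $U=Y\setminus(B\cup B'\cup R)$ is a bundle over $E\setminus\{0\}$ with fiber $Q=\CPo\setminus\{0,\infty,1,-1\}$. Take the base fiber near $R$. The bundle is a product near $R$, so the meridian $\mu$ of $R$ commutes with $\pi_1(Q)$. Let $e_\pm\in\pi_1(Q)$ be meridians of the punctures $\pm1$.

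The group $\pi_1(V\setminus(B\cup D))$ is a quotient of $\pi_1(U)$. In it we have $\mu e_-=1$, because $\mu e_-$ is the meridian of $S$. We also have $\mu=e_+$, because of the smoothing at $o$. The monodromy of $U$ preserves the pair of punctures $\{\pm1\}$. So any conjugate of $e_+$ in $\pi_1(U)$ is a $\pi_1(Q)$-conjugate of $e_+$ or of $e_-$, and equals $\mu^{\pm1}$ in the quotient. Thus $\langle\mu\rangle$ is normal in $\pi_1(V\setminus(B\cup D))$.

Exactly as in the proof of Lemma~\ref{Zside}(a), $\pi_1(W_2\setminus\nu G_W)$ is generated by the image of this group and a push-off of $c_2$. The push-off commutes with $\mu$, which completes this step. It follows that $\pi_1(W_2\setminus\nu G_W)$ is an extension of $\pi_1(W_2)$ by the cyclic group $\langle\mu\rangle$, and so is solvable.

\emph{Step 3: $\mu$ is null-homologous.} The sphere $S$ misses $B_2$ and meets $G_W$ in two positive points, so $2\mu=0$. Now take a generic translate $\{z=-h(u+c)\}$ of $T$ in each summand. Each meets $B$ once. Their parts outside $\nu B$ can be joined by an annulus of circle fibers in $\partial\nu B$ which misses $G_W$. The resulting closed orientable surface meets $G_W$ in three points, one on $R_1'$ and two on $D$. So an odd multiple of $\mu$ also vanishes, and $\mu=0$.

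\emph{Step 4.} Let $J^+$ be the image in $\pi_1(W_2\setminus\nu G_W)$ of the fundamental group of a push-off of $P_W$. By Steps 1 and 2, the whole group is $J^+\langle\mu\rangle$. The push-off lies in $\partial\nu G_W$, so $J^+$ commutes with $\mu$. Hence $J^+$ is normal, with cyclic quotient generated by $\mu$. This quotient is trivial by Step 3.
\end{proof}

\begin{lemma}\label{homeo}
$X_p$ is homeomorphic to $\CP\#p\,\CPb$, for $p=2,3,4$.
\end{lemma}

\begin{proof}
Let $\Pi=\pi_1(X_p)$, and let $L\leq\Pi$ be the image of $\pi_1(W_p\setminus\nu G_W)$. It contains the image of $\pi_1(\partial\nu G)$. The fiber $P^+$ of $Y_2^\circ$ through the base point is glued to a push-off of $P_W$. By Lemma~\ref{Wside}, $L$ is solvable and is the image of $\pi_1(P^+)$.

By Lemma~\ref{Zside}(a), $\Pi$ is generated by $L$ and the image of $\pi_1(Y_2^\circ)$. Since $\pi_1(P^+)$ is normal in $\pi_1(Y_2^\circ)$, the subgroup $L$ is normal in $\Pi$. By van Kampen's theorem, $\Pi/L$ is the quotient of $\pi_1(Z_p)$ by the normal closure of the image of $\pi_1(G)$. This is trivial by Lemma~\ref{Zside}(b). So $\Pi=L$ is solvable, and is generated by loops in $P^+$.

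By Lemma~\ref{Zside}(c), each such loop is homologous in $Z_p\setminus\nu G$ to a multiple of the meridian. The meridian is null-homologous on the other side, by Lemma~\ref{Wside}. Hence $H_1(X_p;\Z)=0$. A solvable group with trivial abelianization is trivial, so $\Pi=1$.

Finally,
\[ \eu(X_p)=(p-2)+1+4=p+3,\qquad \sigma(X_p)=-(p-2)-1=1-p . \]
The signature is not divisible by $8$, so the intersection form is odd. It is indefinite, and is therefore $\langle1\rangle\oplus p\langle-1\rangle$. A closed smooth simply connected $4$-manifold is determined up to homeomorphism by its intersection form \cite{Fre}, and the lemma follows.
\end{proof}

\subsection{Diffeomorphism type of the pencils $(X_p,f_p)$}

It remains to distinguish $X_p$ from the rational surface.

\begin{proof}[Proof of Theorem~\ref{main} and Corollary~\ref{cor}]
The pencil $(X_p,f_p)$ is relatively minimal, and has the genus and the numbers of base points and critical points listed in Section~\ref{construction}. It is symplectic by Gompf's theorem, and $X_p$ is homeomorphic to $\CP\#p\,\CPb$ by Lemma~\ref{homeo}. The signature is nonzero, so a diffeomorphism between these manifolds would preserve orientation. As $f_p$ has $g-2<2g-2$ base points, Lemma~\ref{criterion} shows that there is none.

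Blowing up one of the two base points of $f_4$ gives a genus-$4$ pencil with one base point and $21$ critical points on $X_4\#\CPb$. This manifold is homeomorphic to $\CP\#5\,\CPb$, and Lemma~\ref{criterion} applies to it as well.
\end{proof}

\begin{remark}
For $g=4,5,6$, the theorem gives a factorization of the boundary multi-twist on a genus-$g$ surface with $g-2$ boundary components into $4g+5$ positive Dehn twists. It is obtained from the factorizations of $\fI$, $\fII$ and $\fIII$ by repeating the cancellation in Remark~\ref{words}. We have not drawn the individual curves, which the proof does not need.
\end{remark}

\begin{remark}\label{least}
The argument in \cite[Section 3.3]{Bay15} excludes pencils of genus at most $2$ on these exotic manifolds. So for $p=4$ and $p=5$, the least genus of a pencil on an exotic $\CP\#p\,\CPb$ is either $3$ or $4$. For $p=3$ it lies between $3$ and $5$, and for $p=2$ between $3$ and $6$.
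\end{remark}

The numbers in Theorem~\ref{main} would continue, for $p=5$, to a genus-$3$ pencil with one base point and $17$ critical points. Our construction does not produce one, because the pencil on $Z$ already has genus $4$.

\begin{question}
Does some exotic $\CP\#p\,\CPb$ with $p\leq5$ admit a genus-$3$ Lefschetz pencil?
\end{question}

\begin{thebibliography}{99}

\bibitem{Akh08} A. Akhmedov, \emph{Small exotic $4$-manifolds}, Algebr. Geom. Topol. \textbf{8} (2008), 1781--1794.

\bibitem{Akh26} A. Akhmedov, \emph{Braided multisections and symplectic four-manifolds with the rational cohomology of $S^2\times S^2$}, arXiv:2609.11727.

\bibitem{AP08} A. Akhmedov and B. D. Park, \emph{Exotic smooth structures on small $4$-manifolds}, Invent. Math. \textbf{173} (2008), 209--223.

\bibitem{AP10} A. Akhmedov and B. D. Park, \emph{Exotic smooth structures on small $4$-manifolds with odd signatures}, Invent. Math. \textbf{181} (2010), 577--603.

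\bibitem{BK08} S. Baldridge and P. Kirk, \emph{A symplectic manifold homeomorphic but not diffeomorphic to $\CP\#3\CPb$}, Geom. Topol. \textbf{12} (2008), 919--940.

\bibitem{Bay15} R. \.{I}. Baykur, \emph{Small symplectic Calabi--Yau surfaces and exotic $4$-manifolds via genus-$3$ pencils}, arXiv:1511.05951 (2015 version).

\bibitem{Bay22} R. \.{I}. Baykur, \emph{Small exotic $4$-manifolds and symplectic Calabi--Yau surfaces via genus-$3$ pencils}, Open Book Ser. \textbf{5} (2022), 185--221.

\bibitem{Bay26} R. \.{I}. Baykur, \emph{Exotic $S^2\times S^2$ candidates that are just fake}, arXiv:2610.04634.

\bibitem{BH} R. \.{I}. Baykur and N. Hamada, \emph{Lefschetz fibrations with arbitrary signature}, arXiv:2010.11916.

\bibitem{BKo} R. \.{I}. Baykur and M. Korkmaz, \emph{Small Lefschetz fibrations and exotic $4$-manifolds}, Math. Ann. \textbf{367} (2017), 1333--1361.

\bibitem{BKS} R. \.{I}. Baykur, M. Korkmaz and J. Simone, \emph{Geography of symplectic Lefschetz fibrations and rational blowdowns}, arXiv:2201.11728.

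\bibitem{Don} S. K. Donaldson, \emph{Lefschetz pencils on symplectic manifolds}, J. Differential Geom. \textbf{53} (1999), 205--236.

\bibitem{Fre} M. H. Freedman, \emph{The topology of four-dimensional manifolds}, J. Differential Geom. \textbf{17} (1982), 357--453.

\bibitem{Gom} R. E. Gompf, \emph{A new construction of symplectic manifolds}, Ann. of Math. \textbf{142} (1995), 527--595.

\bibitem{GS} R. E. Gompf and A. I. Stipsicz, \emph{$4$-Manifolds and Kirby Calculus}, Grad. Stud. Math. 20, Amer. Math. Soc., 1999.

\bibitem{Ham} N. Hamada, \emph{Sections of the Matsumoto--Cadavid--Korkmaz Lefschetz fibration}, arXiv:1610.08458.

\bibitem{HH} N. Hamada and K. Hayano, \emph{Topology of holomorphic Lefschetz pencils on the four-torus}, arXiv:1603.08284.

\bibitem{Hua} E. Huang, \emph{Genus-$3$ Lefschetz pencils on torus bundles}, arXiv:2610.06440.

\bibitem{IP} E.-N. Ionel and T. H. Parker, \emph{The symplectic sum formula for Gromov--Witten invariants}, Ann. of Math. \textbf{159} (2004), 935--1025.

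\bibitem{Mat} Y. Matsumoto, \emph{Lefschetz fibrations of genus two: a topological approach}, in: Topology and Teichm\"uller Spaces (Katinkulta, 1995), World Scientific, 1996, 123--148.

\bibitem{WW} E. T. Whittaker and G. N. Watson, \emph{A Course of Modern Analysis}, 4th ed., Cambridge Univ. Press, 1927.

\bibitem{Wue} Wuebben, \emph{An exotic $S^2\times S^2$ and an exotic $\CP\#\CPb$}, arXiv:2608.17267.

\bibitem{Xiao} G. Xiao, \emph{Surfaces fibr\'ees en courbes de genre deux}, Lecture Notes in Math. 1137, Springer, 1985.

\end{thebibliography}

\end{document}
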